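\documentclass{amsart}
\usepackage{amsthm,amssymb,amscd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fin}{\mathcal{F}in}
\newcommand{\hotimes}{\hat{\otimes}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{top}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Regulators and assembly maps in the algebraic $K$-theory of completed group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

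Let $G$ be a group and $F$ a number field. By a \emph{completion} of $\C[G]$ we mean a complete locally convex algebra $\fA$, with jointly continuous product, which contains $\C[G]$ as a dense subalgebra. A length function $|\cdot|$ on $G$ gives the completions
\[
\ell^1_s(G)=\Big\{a:G\to\C\ :\ \sum_g|a(g)|(1+|g|)^s<\infty\Big\}\quad(s\ge0),\qquad \cS(G)=\bigcap_s\ell^1_s(G).
\]
Thus $\ell^1_0(G)=\ell^1(G)$. For finitely generated groups we use word length. For a family $\cF$ of subgroups, the assembly map and the complex embeddings of $F$ induce a map
\begin{equation}\label{ass}
H_n^G(\cE(G,\cF),K(F))\otimes\Q\to K_n(\fA)^{\hom(F,\C)}\otimes\Q
\end{equation}
into the \emph{algebraic} $K$-theory of the ring $\fA$. Writing $\cL^1$ for the trace class operators and $\fin$ for the family of finite subgroups, we also have
\begin{equation}\label{alpha}
\alpha_p:H_p^G(\cE(G,\fin),KH(\cL^1))\otimes\Q\to KH_p(\cL^1\hotimes\fA)\otimes\Q.
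\end{equation}
If $\fA$ is a Banach algebra, the target of $\alpha_p$ is $K_p^{\tp}(\fA)\otimes\Q$ \cite[Theorem 6.2.1]{CT}. Corti\~nas and Tartaglia \cite{CTa} proved that surjectivity of the uncompleted version of $\alpha_{n+1}$ forces the assembly map into $K_n(F[G])$ to be rationally injective. We study whether the classes they detect survive completion.

If $g\in G$ has finite order and centralizer $Z_g$, each class in $H^*(Z_g,\C)$ gives rise to cyclic cocycles on $\C[G]$. We call the class \emph{$\fA$-continuous} if one of these extends continuously to $\fA$; see Section \ref{sec:cont}.

\begin{thm}\label{thm:main}
Let $\fA$ be a completion of $\C[G]$ for which $\alpha_{n+1}$ is surjective.
\begin{itemize}
\item[i)] Suppose that all classes in $H^k(G,\C)$ with $k\ge d$ are $\fA$-continuous. Then for $\cF=\{1\}$ the kernel of \eqref{ass} lies in $\bigoplus_{k<d}H_k(G,\Q)\otimes K_{n-k}(F)$. In particular it is zero if $d=0$.
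\item[ii)] Suppose that all classes in $H^*(Z_g,\C)$ are $\fA$-continuous, for every $g$ of finite order. Then \eqref{ass} is injective for $\cF=\fin$.
\end{itemize}
\end{thm}

Part i) also holds with $\Z$ in place of $F$, since $K_*(\Z)\to K_*(\Q)$ is rationally injective. For countable $G$, the theorem of \cite{CTa} is the case where $\fA=\C[G]$ has its finest locally convex topology, so that every class is continuous. For Banach algebras we get the following unconditional result.

\begin{thm}\label{thm:geo}
Let $n\in\Z$.
\begin{itemize}
\item[i)] If $G$ is a hyperbolic group or a CAT(0) group, then \eqref{ass} is injective for $\cF=\fin$ and $\fA=\ell^1_1(G)$, and so is
\[
K_n(F[G])\otimes\Q\to K_n(\ell^1_1(G))^{\hom(F,\C)}\otimes\Q.
\]
\item[ii)] If $G$ is hyperbolic, then \eqref{ass} is injective for $\cF=\{1\}$ and $\fA=\ell^1(G)$. If $G$ is also torsion-free, then $K_n(F[G])\otimes\Q$ embeds in $K_n(\ell^1(G))^{\hom(F,\C)}\otimes\Q$.
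\end{itemize}
\end{thm}

The statement one would most like to have is that \eqref{ass} is injective for $\cF=\fin$ and every group, with $\fA=\ell^1(G)$ or at least $\fA=\cS(G)$. We show that this is false.

\begin{thm}\label{thm:neg}
There is a finitely generated group $\Gamma$, with a subgroup $H$ which is an increasing union of virtually abelian groups, such that the following holds. Let $q\ge1$ be odd with $K_q(F)\otimes\Q\ne0$; for instance, let $q\equiv1\bmod4$. Then for $\cF=\fin$ and $n=2q$, the map \eqref{ass} has nonzero kernel both for $(G,\fA)=(\Gamma,\cS(\Gamma))$ and for $(G,\fA)=(H,\ell^1(H))$. In the second case $\alpha_p$ is bijective for all $p$.
\end{thm}

Thus the continuity hypothesis in Theorem \ref{thm:main} ii) cannot be dropped. The example uses torsion. We do not decide whether \eqref{ass} is always injective for $\cF=\{1\}$ and $\fA=\ell^1(G)$, and we do not remove the hypothesis on $\alpha_{n+1}$ for general groups.

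The rational injectivity theorems of \cite{BHM}, \cite{LRRV} and \cite{CTa}, and the isomorphism theorems of \cite{BLR} and \cite{We}, are about uncompleted group rings. Injectivity of \eqref{ass} is not a consequence of the Farrell--Jones conjecture, which the group $H$ satisfies. Results on $\ell^1$-algebras such as \cite{Laf} and \cite{OAI} are about topological $K$-theory, where the classes coming from $K_q(F)$, $q>0$, vanish rationally.

To prove Theorem \ref{thm:main} we adapt the argument of \cite{CTa}, which rests on Karoubi's regulator \cite{Ka}, to continuous cyclic homology. Extending group cocycles to completions is an idea of Connes and Moscovici \cite{CM}; for $\cS(G)$ see \cite{Me}, \cite{JOR} and \cite{En}. For Theorem \ref{thm:geo} we use Lafforgue's theorem \cite{Laf}, and we use barycenters to get cocycles of linear growth in each variable. For $\ell^1(G)$ we use Mineyev's bounded cocycles \cite{Mi}. In homological degree one there are none, and a transcendental character takes their place. Theorem \ref{thm:neg} comes from a $K_1$-class which can be represented in infinitely many orthogonal corners. An Eilenberg swindle shows that multiplication by this class identifies smoothly homotopic elements of algebraic $K$-theory. This is modelled on the homotopy invariance theorems for operator ideals of Higson \cite{Hi} and Cuntz--Thom \cite{CuT}, and uses the excision theorem of Suslin--Wodzicki \cite{SW}.

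Section \ref{sec:char} recalls what we need from \cite{CTa} and extends their character to completions. Section \ref{sec:cont} treats continuous classes. Theorems \ref{thm:main} and \ref{thm:geo} are proved in Section \ref{sec:inj}. The swindle is carried out in Section \ref{sec:swindle}, and Theorem \ref{thm:neg} is deduced in Section \ref{sec:fail}.

\section{The character $\hat\tau:K(\fA)\to\hat\kappa(\fA)$}\label{sec:char}

\subsection{The algebraic character}
Let $A$ be a unital $\C$-algebra. The Chern character $ch:KH\to HP$, the periodicity operator $S$, and the map
\begin{equation}\label{trace}
\Tr\big((b_0\otimes a_0)\otimes\dots\otimes(b_k\otimes a_k)\big)=\Tr(b_0\cdots b_k)\,a_0\otimes\dots\otimes a_k
\end{equation}
compose to $\chi:KH(\cL^1\otimes_\C A)\to\Sigma^2HC(A/\C)$. Its homotopy fiber is the spectrum $\kappa(A)$ of \cite[\S2]{CTa}, which receives a natural map $\tau:K(A)\to\kappa(A)$. These constructions have equivariant versions, compatible with assembly. For $q\ge1$, the group $\kappa_q(\C)$ is $\C^*$ if $q$ is odd and $0$ if $q$ is even, and it maps to zero in $KH_q(\cL^1)$.

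Put $\bH_n(E)=H_n^G(\cE(G,\fin),E)\otimes\Q$. When used as coefficients, $HH$, $HC$ and $HP$ stand for the homology theories of $\C$ over $\C$, while $KH=KH(\cL^1)$ and $\kappa=\kappa(\C)$.

\begin{thm}[Corti\~nas--Tartaglia]\label{thm:recall}\leavevmode
\begin{itemize}
\item[a)] Assembly identifies $\bH_k(HH)$ and $\bH_k(HC)$ with the parts of $HH_k(\C[G]/\C)$ and $HC_k(\C[G]/\C)$ indexed by the conjugacy classes $(g)$ of elements of finite order. In particular $\bH_k(HH)=\bigoplus_{(g)}H_k(Z_g,\C)$.
\item[b)] The map $\Tr\circ ch$ induces $\bH_n(KH)\otimes_\Q\C\cong\bH_n(HP)=\bigoplus_{j\in\Z}\bH_{n+2j}(HH)$.
\item[c)] The space $\bH_n(KH)$ is the sum of the image of $H_n^G(\cE(G,\{1\}),KH)\otimes\Q$ and a subspace which $\chi$ maps into the summands with $g\ne1$.
\item[d)] The character $\tau$ induces injections
\[
K_q(F)\otimes\Q\to\kappa_q(\C)^{\hom(F,\C)}\otimes\Q,\qquad \bH_n(K(F))\to\bH_n(\kappa)^{\hom(F,\C)}.
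\]
\end{itemize}
\end{thm}

For a) and c) see \cite[\S\S3--4]{CTa}, and for b) see \cite[\S\S2--3]{CTa0}. The first injection in d) is due to Borel and Karoubi; see \cite[\S2.3]{CTa}. The second is proved in \cite[\S5]{CTa} for the family of cyclic subgroups of order dividing $m$, using all embeddings of $F(\zeta_m)$. The component at an embedding depends only on its restriction to $F$. We may therefore take the colimit over $m$. Passing from finite cyclic to all finite subgroups changes neither side rationally \cite[\S\S1, 3]{CTa}.

\subsection{The completed character}
Let $HC^{\tp}(\fA)$ be the cyclic complex formed with completed projective tensor products. Formula \eqref{trace} is continuous, so it also defines
\[
\hat\chi:KH(\cL^1\hotimes\fA)\to\Sigma^2HC^{\tp}(\fA).
\]
Let $\hat\kappa(\fA)$ be the homotopy fiber. Naturality of $ch$ and $S$ gives a map $\kappa(\fA)\to\hat\kappa(\fA)$, and we let $\hat\tau$ be its composite with $\tau$. Assembly followed by $\C[G]\to\fA$ gives a commutative diagram with exact rows, whose lower row is understood to be tensored with $\Q$:
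\begin{equation}\label{ladder}
\begin{CD}
\bH_{n+1}(KH)@>\chi>>\bH_{n-1}(HC)@>\partial>>\bH_n(\kappa)@>>>\bH_n(KH)\\
@V\alpha_{n+1}VV @VVV @VVV @VV\alpha_nV\\
KH_{n+1}(\cL^1\hotimes\fA)@>>>HC^{\tp}_{n-1}(\fA)@>>>\hat\kappa_n(\fA)@>>>KH_n(\cL^1\hotimes\fA).
\end{CD}
\end{equation}

\section{Continuous cohomology classes}\label{sec:cont}

Let $g\in G$ have finite order. A \emph{$g$-cochain} is an alternating function $c:G^{k+1}\to\C$ which is invariant under the diagonal left action of $Z_g$, and under left multiplication by $g$ in each variable separately. These are the invariant cochains of the full simplex on $\langle g\rangle\backslash G$. Since $Z_g$ acts on it with finite stabilizers, they compute $H^*(Z_g,\C)$. Put
\[
\phi_c(g_0,\dots,g_k)=c(x_0,\dots,x_k),\qquad x_i=hg_0\cdots g_i,
\]
if $g_0\cdots g_k=h^{-1}gh$, and put $\phi_c=0$ if the product is not conjugate to $g$. The $i$th Hochschild face omits $x_i$, and the cyclic permutation replaces $(x_0,\dots,x_k)$ by $(g^{-1}x_k,x_0,\dots,x_{k-1})$. So $\phi_c$ is a cyclic cochain and $b\phi_c=\phi_{\delta c}$. The same substitution identifies the $(g)$-part of $HH_k(\C[G]/\C)$ with $H_k(Z_g,\C)$. For a cocycle $c$, the form $\phi_c$ induces the usual pairing with $[c]$ on this part, and zero on the others.

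A class is \emph{$\fA$-continuous} if it has a representative $c$ such that $\phi_c$ extends to a continuous multilinear form on $\fA$. By density the extension is a cyclic cocycle.

\begin{lem}\label{lem:hcinj}
Under the continuity hypothesis of Theorem \ref{thm:main} ii), the maps $\bH_*(HC)\to HC_*^{\tp}(\fA)$ and $\alpha_*$ are injective.
\end{lem}
\begin{proof}
Let $0\ne\eta\in\bH_m(HC)$, and let $j$ be maximal with $S^j\eta\ne0$. By the $SBI$ sequence, $S^j\eta=I\theta$ with $0\ne\theta\in\bH_{m-2j}(HH)$. By Theorem \ref{thm:recall} a), some continuous $\phi_c$ is nonzero on $\theta$. Then $\phi_c\circ S^j$ is a functional on $HC_m^{\tp}(\fA)$ which is nonzero on the image of $\eta$.

Next let $0\ne\zeta\in\bH_n(KH)$. By Theorem \ref{thm:recall} b), it has nonzero image in $\bH_n(HP)$, hence in $\bH_m(HC)$ for large $m\equiv n\bmod2$, and hence in $HC_m^{\tp}(\fA)$. This last image depends only on $\alpha_n(\zeta)$.
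\end{proof}

For the trivial family and each of our coefficient spectra $E$, we have
\[
H_m^G(\cE(G,\{1\}),E)\otimes\Q=\bigoplus_kH_k(G,\Q)\otimes\pi_{m-k}E,
\]
naturally in $G$ and $E$. We write $\eta_k$ for the $k$th component of an element $\eta$.

\begin{lem}\label{lem:degree}
Let $g=1$, let $c$ be a $k$-cocycle, and let $\eta\in H^G_{k+2j}(\cE(G,\{1\}),HC)$. Then $\phi_c(S^j\eta)=\langle c,\eta_k\rangle$, where $S^j$ is used to identify $HC_{2j}(\C/\C)$ with $\C$.
\end{lem}
\begin{proof}
Since $S$ acts through the coefficients, we may take $j=0$. On $H_k(G,\Q)\otimes HC_0$ we have the Hochschild pairing described above. It remains to see that $\phi_c$ kills $a\otimes HC_{k-l}$ for $a\in H_l(G,\Q)$ and $l<k$. Apply the Kan--Thurston theorem \cite{KT} to the $l$-skeleton of $BG$. It gives a homomorphism $f:\Pi\to G$ such that $a$ lies in the image of $f_*$ and $H^k(\Pi,\C)=0$. Write $f^*c=\delta c'$. Assembly for $\Pi$ and the trivial family lands in the part of cyclic homology indexed by $1\in\Pi$. There $f^*\phi_c$ is the cyclic coboundary $b\phi_{c'}$.
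\end{proof}

A \emph{barycenter map} on a metric space $X$ is a map $\beta$ from finitely supported probability measures to $X$, with $\beta(\delta_x)=x$, which is $1$-Lipschitz for the $1$-Wasserstein distance. Complete spaces with an equivariant reversible conical bicombing have equivariant barycenter maps \cite[Theorem 2.5]{De}. This applies to complete CAT(0) spaces. It also applies to the injective hull of a hyperbolic group, which is a proper space with a proper cocompact action of the group \cite{Lang}.

\begin{prop}\label{prop:bary}
Let a finitely generated group $G$ act properly, cocompactly and isometrically on a proper metric space $X$ with an equivariant barycenter map. Then for $g$ of finite order, every class in $H^*(Z_g,\C)$ is $\ell^1_1(G)$-continuous. Moreover $\bigoplus_k\bH_k(HH)$ is finite dimensional.
\end{prop}
\begin{proof}
Fix $o\in X$, and let $g$ have order $m$. Put $Z=Z_g$ and $\mu_x=\frac1m\sum_{j=1}^m\delta_{g^jxo}$ for $x\in G$. For $x_0,\dots,x_k\in G$ define
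\[
\sigma_{x_0\dots x_k}:\Delta^k\to X^g,\qquad t\mapsto\beta\Big(\sum_it_i\mu_{x_i}\Big).
\]
In particular $X^g\ne\emptyset$. Let $Y\subset X$ be compact with $GY=X$. If $hY$ meets $X^g$, then $h^{-1}gh$ belongs to the finite set $\{\gamma:\gamma Y\cap Y\ne\emptyset\}$. Hence there are finitely many conjugacy classes of elements of finite order, and $Z$ acts cocompactly on $X^g$.

Choose $o'\in X^g$ and $R$ such that the $R$-balls around $Zo'$ cover $X^g$. Normalize the functions $\max(0,R+1-d(\cdot,so'))$, $s\in Z$, to a partition of unity $(\psi_s)$ on $X^g$. The $\psi_s$ are uniformly Lipschitz. They define an equivariant map $\psi$ from $X^g$ into a subcomplex $P$ of the full simplex $\Delta^Z$, where $P$ has finitely many $Z$-orbits of simplices.

Let $c_0:Z^{k+1}\to\C$ be an alternating invariant cocycle. Its Whitney form
\[
\omega=\sum c_0(s_0,\dots,s_k)\,t_{s_0}\,dt_{s_1}\wedge\dots\wedge dt_{s_k}
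\]
on $\Delta^Z$ is closed and invariant, and its integrals over simplices recover $c_0$. Set
\[
c(x_0,\dots,x_k)=\int_{\Delta^k}(\psi\circ\sigma_{x_0\dots x_k})^*\omega.
\]
This is a $g$-cochain, and it is a cocycle by Stokes' theorem for Lipschitz maps. Both $c$ and $c_0$ are pullbacks of $\int\omega$ along equivariant augmented chain maps from free resolutions to the acyclic complex of Lipschitz chains of $\Delta^Z$. So $[c]=[c_0]$. Since $c$ depends only on the values of $c_0$ on $P$, the space $H^*(Z,\C)$ is finite dimensional.

Use the coordinates $v_j=t_j+\dots+t_k$, $1\le j\le k$, on $\Delta^k$. Varying $v_j$ transfers mass between $\mu_{x_{j-1}}$ and $\mu_{x_j}$. Hence, almost everywhere,
\[
|\partial(\psi_s\circ\sigma_{x_0\dots x_k})/\partial v_j|\le C\,d(x_{j-1}o,x_jo)\le C'|x_{j-1}^{-1}x_j|.
\]
Only boundedly many $s$ contribute at each point, and $c_0$ is bounded on $P$. Since $x_{j-1}^{-1}x_j=g_j$ in the definition of $\phi_c$, we obtain $|\phi_c(g_0,\dots,g_k)|\le C''|g_1|\cdots|g_k|$.
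\end{proof}

\section{Rational injectivity for completions}\label{sec:inj}

\begin{proof}[Proof of Theorem \ref{thm:main}]
ii) In \eqref{ladder} the first vertical map is surjective, and the second and fourth are injective by Lemma \ref{lem:hcinj}. So the third is injective. By Theorem \ref{thm:recall} d), the map
\[
\bH_n(K(F))\to\hat\kappa_n(\fA)^{\hom(F,\C)}\otimes\Q
\]
is injective. It is the composite of \eqref{ass} with $\hat\tau$.

i) Let $\xi$ be in the kernel. We may assume $n\ge d$. The Dennis trace commutes with assembly \cite{LR1}, and $HH_q(\C/\C)=0$ for $q\ne0$. So the image of $\xi$ in $HH_n(\C[G]/\C)$ is $\xi_n\in H_n(G,\Q)$. It vanishes in $HH_n(\fA/\C)$, and is therefore killed by every continuous $\phi_c$. Hence $\xi_n=0$.

Fix an embedding $F\subset\C$, and let $\xi'\in H_n^G(\cE(G,\{1\}),\kappa)\otimes\Q$ be the image of $\xi$. Only the groups $\kappa_q(\C)$ with $q\ge1$ occur in $\xi'$. Thus $\xi'=\partial\eta$ for some $\eta\in H^G_{n-1}(\cE(G,\{1\}),HC)$. Now $\xi'$ vanishes in $\hat\kappa_n(\fA)\otimes\Q$ and $\alpha_{n+1}$ is onto. By \eqref{ladder}, there is $\zeta\in\bH_{n+1}(KH)$ such that $\eta$ and $\chi(\zeta)$ agree in $HC_{n-1}^{\tp}(\fA)$.

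Write $\zeta=\zeta'+\zeta''$ as in Theorem \ref{thm:recall} c), and replace $\eta$ by $\eta-\chi(\zeta')$. We still have $\xi'=\partial\eta$. For $g=1$ the functionals $\phi_c\circ S^j$ kill $\chi(\zeta'')$, so those with $\phi_c$ continuous kill $\eta$. Lemma \ref{lem:degree} gives $\eta_k=0$ for $k\ge d$, whence $\xi'_k=0$ for $k\ge d$. This holds for every embedding, so $\xi_k=0$ for $k\ge d$ by Theorem \ref{thm:recall} d).
\end{proof}

\begin{lem}\label{lem:bost}
If $G$ is hyperbolic or CAT(0), and $\fA$ is $\ell^1_1(G)$ or $\ell^1(G)$, then $\alpha_p$ is bijective for all $p$.
\end{lem}
\begin{proof}
Lafforgue's theorem \cite{Laf} concerns groups acting properly and isometrically on a weakly geodesic, uniformly locally finite, strongly bolic metric space. It identifies the topological $K$-theory of any unconditional Banach completion of $\C[G]$, such as $\ell^1_1(G)$, with the equivariant $K$-homology of $\cE(G,\fin)$. For a CAT(0) group an orbit is such a space; for hyperbolic groups see \cite{MY}. By the equivariant Chern character \cite{Lu},
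\[
\dim_\Q K_p^{\tp}(\ell^1_1(G))\otimes\Q=\sum_{(g)}\ \sum_{k\equiv p\ (2)}\dim_\C H_k(Z_g,\C),
\]
where $g$ has finite order. This number is finite by Proposition \ref{prop:bary}, and equals $\dim_\Q\bH_p(KH)$ by Theorem \ref{thm:recall}. For $\ell^1_1(G)$ the map $\alpha_p$ is injective by Lemma \ref{lem:hcinj} and Proposition \ref{prop:bary}, so it is bijective.

The norms $\|\cdot\|_s$ of $\ell^1_s(G)$ satisfy $\|ab\|_1\le\|a\|_1\|b\|_0+\|a\|_0\|b\|_1$. So $\ell^1_1(G)$ is a dense, inverse closed subalgebra of $\ell^1(G)$, and the inclusion induces an isomorphism on $K_*^{\tp}$.
\end{proof}

\begin{lem}\label{lem:low}
For every group $G$ and every embedding $F\subset\C$, the map
\[
K_n(F)\otimes\Q\ \oplus\ H_1(G,\Q)\otimes K_{n-1}(F)\to K_n(\ell^1(G))\otimes\Q
\]
is injective.
\end{lem}
\begin{proof}
Recall that field extensions induce rational injections in $K$-theory, by specialization and transfer. Let $b_0+\sum_{j\ge1}g_j\otimes b_j$ be in the kernel, with the $g_j$ linearly independent in $H_1(G,\Q)$. Unitary characters of $G$ extend to homomorphisms $\ell^1(G)\to\C$. The trivial character shows that $b_0=0$.

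Fix $j$, and choose a homomorphism $\lambda:G\to\Q$ with $\lambda(g_l)=\delta_{jl}$. Choose a real $\theta$ such that $\mu=\exp(i\theta)$ is transcendental. The character $\exp(i\theta\lambda)$ shows that $[\mu]\,b_j$ vanishes rationally in $K_n(\C)$, hence in $K_n(F(\mu))$. Its residue at $\mu=0$ is $\pm b_j$. So $b_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Injectivity of \eqref{ass} in i) follows from Theorem \ref{thm:main} ii), Proposition \ref{prop:bary} and Lemma \ref{lem:bost}. For hyperbolic $G$ and $k\ge2$, every class in $H^k(G,\C)$ has a bounded representative \cite{Mi}, which we may take alternating. Such classes are $\ell^1(G)$-continuous. So injectivity in ii) follows from Theorem \ref{thm:main} i) with $d=2$ and Lemmas \ref{lem:bost} and \ref{lem:low}. Finally, $\bH_n(K(F))=K_n(F[G])\otimes\Q$ for these groups by \cite{BLR}, \cite{We} and \cite[Proposition 2.14]{LR2}.
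\end{proof}

\section{A class which annihilates smooth homotopies}\label{sec:swindle}

\subsection{Infinite sums of quasi-homomorphisms}
Let $B$ be a Fr\'echet algebra and $I\subset\N=\{0,1,\dots\}$. Call a sequence $(a_n)_{n\in I}$ in $B$ \emph{tempered} if $p(a_n)=O(R^n)$ for every $R>1$ and every continuous seminorm $p$. Call it \emph{small} if there is $r<1$ such that $p(a_n)=O(r^n)$ for every $p$. Given a tempered sequence $(h_n)$ of orthogonal idempotents, let $P$ be the ring of tempered sequences with $a_n\in h_nBh_n$, and let $J$ be its ideal of small sequences. Summation is a ring homomorphism $J\to B$.

Any finitely many elements of $J$ can be written as $\lambda^2b_1,\dots,\lambda^2b_m$, with $b_j\in J$ and $\lambda=(s^nh_n)\in J$, by taking $s<1$ close to $1$. The element $\lambda$ is central and is not a zero divisor. So $J$ has the triple factorization property, and satisfies excision in $K$-theory \cite[Theorem C]{SW}. Thus $K_*(P\times_{P/J}P)=K_*(J)\oplus K_*(P)$.

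Let $A$ be a unital ring, and let $\varphi,\psi:A\to P$ be homomorphisms, not necessarily unital, which agree modulo $J$. They induce
\[
\langle\varphi,\psi\rangle=(\varphi,\psi)_*-(\psi,\psi)_*:K_*(A)\to K_*(J).
\]
This is natural in $A$ and $(P,J)$, and obeys the usual rules for quasi-homomorphisms (see \cite[Chapter 3]{CMR}):
\begin{itemize}
\item[(Q1)] $\langle\varphi,\psi\rangle+\langle\psi,\vartheta\rangle=\langle\varphi,\vartheta\rangle$.
\item[(Q2)] $\langle\varphi+\varphi',\psi+\psi'\rangle=\langle\varphi,\psi\rangle+\langle\varphi',\psi'\rangle$ if $\varphi(1)=\psi(1)$ is orthogonal to $\varphi'(1)=\psi'(1)$.
\item[(Q3)] $\langle v\varphi v',v\psi v'\rangle=\langle\varphi,\psi\rangle$ if $v,v'\in P$ and $v'v=\varphi(1)=\psi(1)$.
\item[(Q4)] $\langle\varphi,\psi\rangle=\varphi_*-\psi_*$ if $\varphi$ and $\psi$ take values in $J$.
\end{itemize}
Indeed, the last three follow from additivity and conjugation invariance of $K$-theory for maps into $P\times_{P/J}P$. For (Q1), the ring of congruent triples has $K$-theory $K_*(P)\oplus K_*(J)^2$ by excision, and the identity holds on each summand.

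\subsection{The class $x$}
Let $V_N$ be the elementary abelian $2$-group with basis $g_1,\dots,g_N$. Put
\[
L_N=V_N\rtimes GL_N(\F_2),\qquad L=\bigcup_NL_N,\qquad \Lambda=\langle z\rangle\times L,
\]
with $z$ of infinite order. Let $\varepsilon_j=(1-g_j)/2$. For a binary word $w=w_1\dots w_N$ put
\[
e_w=\prod_{w_j=1}\varepsilon_j\prod_{w_j=0}(1-\varepsilon_j).
\]
These are the primitive idempotents of $\Q[V_N]$, and $e_w=e_{w0}+e_{w1}$. Conjugation by $GL_N(\F_2)$ permutes them, and realizes every linear automorphism of the index set $\F_2^N$.

Call a length function on $\Lambda$ \emph{slow} if $|z^{4^n}|$ and $\max_{\gamma\in L_n}|\gamma|$ are bounded by a polynomial in $n$. Let
\[
x=[\varepsilon_1z+1-\varepsilon_1]=[\varepsilon_1]\,[z]\in K_1(\Q[\Lambda]).
\]

\begin{prop}\label{prop:kill}
Give $\Lambda$ a slow length function. Let $D$ be a unital Fr\'echet algebra and $y\in K_q(C^\infty([0,1],D))$. Then
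\[
\ev_0(y)\,x=\ev_1(y)\,x\quad\text{in }K_{q+1}(D\hotimes\cS(\Lambda)).
\]
\end{prop}
\begin{proof}
Put $B=D\hotimes\cS(\Lambda)$ and $A=C^\infty([0,1],D)[u,u^{-1}]$. All quasi-homomorphisms below are evaluated on $y\,[u]\in K_{q+1}(A)$. For a word $w$ of length $n$ let $t_w=\sum_jw_j2^{-j}$. For words $\pi,\rho$, an integer $M$ and $\theta\in[0,1]$, define a homomorphism
\[
\varphi_n^\theta(\pi,\rho,M):A\to B,\qquad fu^k\mapsto\sum_{w\in\{0,1\}^n}f(t_w+\theta2^{-n})\,e_{\pi w\rho}\,z^{Mk}.
\]
We only use $M\in\{4^n,4^{n+1}\}$, and words $\pi w\rho$ of length at most $2n+3$.

\emph{Step 1: estimates.} We claim that on each element of $A$ these maps give tempered sequences in $n$, and that changing $\theta$ changes them by small sequences. Let $l$ be the length of $\pi$, and put
\[
T=\sum_{j=1}^n2^{-j}\varepsilon_{l+j},\qquad \epsilon=\sum_we_{\pi w\rho}.
\]
Then $Te_{\pi w\rho}=t_we_{\pi w\rho}$. The idempotents $\epsilon$ and $\varepsilon_j$ have $\ell^1$-norm $1$. Since $\exp(i\nu2^{-j}\varepsilon)=1+(\exp(i\nu2^{-j})-1)\varepsilon$ for an idempotent $\varepsilon$, we have
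\[
\|\exp(i\nu T)\|_{\ell^1}\le\prod_{j\ge1}\big(1+\min(2,|\nu|2^{-j})\big)\le\exp(2)\,(1+|\nu|)^2\qquad(\nu\in\Z).
\]
Extend $f$ to a $2\pi$-periodic $C^5$ function. Its Fourier coefficients $\hat f(\nu)$ are $O(|\nu|^{-5})$ in each seminorm, and
\[
\varphi_n^\theta(\pi,\rho,M)(fu^k)=z^{Mk}\epsilon\sum_\nu\hat f(\nu)\exp(i\nu\theta2^{-n})\exp(i\nu T).
\]
The unweighted seminorms of this element are bounded in $n$, and changing $\theta$ changes it by $O(2^{-n})$. It is supported on $z^{Mk}V_{2n+3}$, where each weight $(1+|\cdot|)^s$ is bounded by a polynomial in $n$. The claim follows.

\emph{Step 2: the sums.} Consider the pairs
\[
Q_n=(\varphi_n^1,\varphi_n^0)(0^n1,\emptyset,4^n).
\]
The pair $Q_n$ takes values in the corner of $f_n=e_{0^n1}$, and the $f_n$ form a tempered sequence of orthogonal idempotents. For $I\subset\N$, evaluate the quasi-homomorphism $(Q_n)_{n\in I}$, formed with $h_n=f_n$, and apply the summation map. Call the result $c(I)\in K_{q+1}(B)$. By (Q2), $c$ is additive for disjoint unions of two sets. By (Q4),
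\begin{equation}\label{czero}
c(\{0\})=\ev_1(y)\,x-\ev_0(y)\,x.
\end{equation}

\emph{Step 3: if $I$ contains no two consecutive integers, then $c(I)=c(I+1)$.} The idempotents $h_n=f_n+f_{n+1}$, $n\in I$, are orthogonal. By naturality, both classes can be computed with the associated pair $(P,J)$. We have orthogonal decompositions
\begin{align*}
Q_n&=\sum_{\rho\in\{0,1\}^2}(\varphi_n^1,\varphi_n^0)(0^n1,\rho,4^n),\\
Q_{n+1}&=(\varphi_n^{1/2},\varphi_n^0)(0^{n+1}1,0,4^{n+1})+(\varphi_n^1,\varphi_n^{1/2})(0^{n+1}1,1,4^{n+1}).
\end{align*}
In each of the six summands, $w\mapsto\pi w\rho$ is an affine injection $\F_2^n\to\F_2^{2n+3}$ whose image misses $0$. Such a map extends to a linear injection of $\F_2^{n+1}$. Hence some $\gamma_n\in GL_{2n+3}(\F_2)$ conjugates $e_{\pi w\rho}$ to $e_{0^{n+1}1w0}$ for all $w$ at once. The sequences $v=(\gamma_n\epsilon)$ and $v'=(\epsilon\gamma_n^{-1})$ belong to $P$, because the length function is slow. By (Q3) we may replace $(\pi,\rho)$ by $(0^{n+1}1,0)$ in all six summands.

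Now (Q2) shows that the class of $(Q_n)_{n\in I}$ is four times that of
\[
\big((\varphi_n^1,\varphi_n^0)(0^{n+1}1,0,4^n)\big)_{n\in I}.
\]
By (Q2) and (Q1), the class of $(Q_{n+1})_{n\in I}$ is that of the same pair with $4^{n+1}$ in place of $4^n$. This change amounts to precomposing with $u\mapsto u^4$, which multiplies $y\,[u]$ by $4$. So the two classes agree.

\emph{Step 4.} Applying Step 3 twice gives
\[
c(\{0\})+c(2\N+2)=c(2\N)=c(2\N+1)=c(2\N+2).
\]
Thus $c(\{0\})=0$, and \eqref{czero} gives the proposition.
\end{proof}

\section{Failure of rational injectivity}\label{sec:fail}

\begin{prop}\label{prop:ghost}
Let $q\ge1$ be odd. Let $\Lambda_1,\dots,\Lambda_q$ be copies of $\Lambda$ with slow length functions, and let $x_1,\dots,x_q$ be the corresponding classes. Then for every $b\in K_q(\C)$,
\[
b\,x_1\cdots x_q=0\quad\text{in }K_{2q}(\cS(\Lambda_1)\hotimes\cdots\hotimes\cS(\Lambda_q)).
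\]
\end{prop}
\begin{proof}
For a unital Fr\'echet algebra $D$ put $\Delta_mD=C^\infty(\Delta^m)\hotimes D$. Let $R(D)$ be the realization of the simplicial spectrum
\[
R_m(D)=\mathrm{hocofiber}\big(K(D)\to K(\Delta_mD)\big).
\]
There is a boundary map $\partial:\pi_{*+1}R(D)\to K_*(D)$. The skeleta give a filtration $F_0\subset F_1\subset\cdots$ of $\pi_*R(D)$, and $F_0=0$ because $\Delta_0D=D$.

Multiplication by $x_j$ is a map of simplicial spectra $\Sigma R_\bullet(D)\to R_\bullet(D\hotimes\cS(\Lambda_j))$, compatible with $\partial$. The identity of $\Delta_mD$ is smoothly homotopic to a map factoring through the constants $D$. By Proposition \ref{prop:kill}, applied to the algebra $\Delta_mD$, multiplication by $x_j$ is zero on $\pi_*R_m(D)$ for every $m$. So it is zero on the spectral sequence of the skeleta, and sends $F_m$ into $F_{m-1}$.

The realization of the connected covers of the spectra $K(\Delta_m\C)$ has $\pi_q$ equal to $K_q^{\tp}(\C)=0$ (see \cite[\S7]{Ka} and \cite[\S4]{CT}). Hence $b=\partial y$, where $y\in\pi_{q+1}R(\C)$ comes from the realization of the connected covers of the $R_m(\C)$. In that realization only simplicial degrees $m\le q$ contribute to $\pi_{q+1}$. So $y\in F_q$. It follows that $y\,x_1\cdots x_q\in F_0=0$, and we apply $\partial$.
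\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\emph{The groups.} Let $U$ be the free abelian group on $z_1,z_2,\dots$, and put $H=U\times L$. This is the increasing union of the virtually abelian CAT(0) groups $\Z^r\times L_r$. The source of $\alpha_p$ commutes with this union, and so does $K_p^{\tp}(\ell^1(-))$. By Lemma \ref{lem:bost}, $\alpha_p$ is bijective for $\ell^1(H)$.

List the elements $z_j^{4^l}$, the $g_j$, and the elementary matrices $E_{jl}$ as $a_1,a_2,\dots$, so that the position of each is bounded by a polynomial in its indices. Following \cite{HNN}, put
\[
\Gamma=\big\langle H*\langle s,t\rangle,\ r\ \big|\ r^{-1}(t^{-k}st^k)r=a_ks^{-k}ts^k\quad(k\ge1)\big\rangle.
\]
The elements $t^{-k}st^k$ freely generate a free group, and so do the $a_ks^{-k}ts^k$, as one sees by projecting to the free group $\langle s,t\rangle$. So $\Gamma$ is an HNN extension, and contains $H$. It is generated by $r,s,t$, and $|a_k|\le4k+4$. Every element of $L_N$ is a product of $O(N^2)$ elements $g_j,E_{jl}$ with $j,l\le N$, so its length in $\Gamma$ is bounded by a polynomial in $N$.

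Let $C=\langle g_1\rangle$. The edge groups of the HNN extension and of the free product are torsion-free. So $C$ fixes exactly one vertex of each Bass--Serre tree, and its centralizer is
\begin{equation}\label{central}
Z_\Gamma C=Z_HC=U\times Z_LC.
\end{equation}

\emph{A nonzero class.} Let $G$ be $H$ or $\Gamma$, and let $b\in K_q(F)$ have infinite order. Let $a\in H_q(U,\Q)$ be the fundamental class of $\langle z_1,\dots,z_q\rangle$. The product of $a$ with $b\,[\varepsilon_1]\in K_q(F[C])$ is a class in the rational equivariant homology of $U\times C$. Let $\xi\in\bH_{2q}(K(F))$ be its image for $G$.

L\"uck's Chern character \cite{Lu} decomposes $\bH_{2q}(K(F))$ over the conjugacy classes of finite cyclic subgroups, compatibly with induction. The component of $\xi$ at $C$ is
\[
a\otimes\theta_C(b\,[\varepsilon_1])\in H_q(Z_GC,\Q)\otimes\theta_C(K_q(F[C])\otimes\Q),
\]
where $\theta_C=1-\frac12\mathrm{ind}_1^C\mathrm{res}_1^C$. No Weyl group intervenes, since $C$ has order two. By \eqref{central}, $a$ is nonzero in $H_q(Z_GC,\Q)$. Also $\theta_C(b\,[\varepsilon_1])=\frac12b\,([\varepsilon_1]-[1-\varepsilon_1])\ne0$. Hence $\xi\ne0$.

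\emph{Its image vanishes.} For $1\le j\le q$, let $\Lambda_j\subset H$ be the product of $\langle z_j\rangle$ with the copy of $L$ built on $g_j,g_{j+q},g_{j+2q},\dots$. These subgroups commute with each other, and the word length of $\Gamma$ restricts to a slow length function on each. Multiplication gives homomorphisms from $\cS(\Lambda_1)\hotimes\cdots\hotimes\cS(\Lambda_q)$ to $\cS(\Gamma)$ and to $\ell^1(H)$.

The idempotent $\varepsilon_1$ is the sum of the $2^{q-1}$ idempotents $e_{1w}$ with $w\in\{0,1\}^{q-1}$. Each of these is conjugate in $L$ to $\varepsilon_1\cdots\varepsilon_q$. So the image of $\xi$ in $K_{2q}(F[G])\otimes\Q$ is
\[
\pm b\,[\varepsilon_1][z_1]\cdots[z_q]=\pm2^{q-1}\,b\,x_1\cdots x_q.
\]
By Proposition \ref{prop:ghost}, this vanishes in $K_{2q}(\fA)\otimes\Q$ for every embedding of $F$ in $\C$.
\end{proof}

\end{document}
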